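\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator*{\esssup}{ess\,sup}

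\title{A characterization of the weights in gradient estimates for quasilinear parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $p>\frac{2n}{n+2}$, $p\neq2$, we characterize the weights for which the parabolic $p$-Laplacian satisfies a weighted $L^q$ gradient estimate for some finite $q$. They are the weights that satisfy, separately and uniformly, Muckenhoupt's $A_\infty$ condition in space and a one-sided $A_\infty$ condition in time. The heat equation has a strictly larger class.

We also answer the question of Adimurthi and Byun whether their estimate on non-smooth bounded domains, which carries a scaling deficit, survives when the $A_{q/p}$ condition is imposed on fewer cylinders. If the condition is imposed on the cylinders $Q_{\rho,\rho^\ka}$ with $\ka_1\le\ka\le\ka_2$, then the estimate holds for all such weights if and only if $[\ka_1,\ka_2]$ contains both $2$ and $\frac{p(n+2)-2n}{2}$. Two families of cylinders suffice, and for $p\ne2$ one never does. This holds for every $q\geq p$, including the natural exponent.
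\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the weights $w$ for which Calder\'on--Zygmund estimates in $L^q_w$ hold for
\begin{equation}\label{main}
\left\{\begin{array}{ll}
u_t-\dv\cA(x,t,\nabla u)=\dv(|\ff|^{p-2}\ff)&\text{in }\Om_T:=\Om\times(-T,T),\\
u=0&\text{on }\partial_p\Om_T.
\end{array}\right.
\end{equation}
Here $n\ge2$, the set $\Om$ is either $\RR^n$ or a bounded, possibly non-smooth domain, and the model nonlinearity is $\cA(x,t,\zeta)=|\zeta|^{p-2}\zeta$.

The unweighted theory for $p>\frac{2n}{n+2}$ begins with the higher integrability theorem of Kinnunen and Lewis \cite{KL1} and the result of Acerbi and Mingione \cite{AM},
\[
|\ff|\in L^q_{loc}\quad\Longrightarrow\quad|\nabla u|\in L^q_{loc}\qquad\text{for all }q\ge p.
\]
Global versions on Reifenberg flat domains are in \cite{BOR,BD}. Weights were treated in \cite{BPR} for $p=2$ and by Byun and Ryu \cite{BR} for $q>p$. Adimurthi and Byun \cite{AB} reached the natural exponent and proved, on bounded domains,
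\begin{equation}\label{known}
|\ff|\in L^q_w(\Om_T)\quad\Longrightarrow\quad|\nabla u|\in L^q_w(\Om_T)\qquad\text{for all }q\ge p\text{ and all strong }A_{q/p}\text{ weights }w.
\end{equation}
The word \emph{strong} means that the Muckenhoupt condition is imposed on all cylinders $Q_{\rho,s}$, with unrelated radius $\rho$ and half-height $s$. For $p=2$, the cylinders $Q_{\rho,\rho^2}$ are enough. Whether a smaller family can be used when $p\neq2$ is posed as an open question in \cite[Remark 2.11]{AB}. All these results give sufficient conditions. To our knowledge, there has been no counterpart for $p\ne2$ of the theorem of Hunt, Muckenhoupt and Wheeden \cite{HMW}, which identifies the weights for the Hilbert transform.

\emph{Our first result identifies the weights for the parabolic $p$-Laplacian at the level of $A_\infty$.} For $p\neq2$ and $\Om=\RR^n$, we prove
\begin{equation}\label{intro1}
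\|\nabla u\|_{L^q_w}\le C\|\ff\|_{L^q_w}\ \text{ for some }q\in[p,\infty)
\quad\Longleftrightarrow\quad
\left\{\begin{array}{l}
w(\cdot,t)\in A_\infty(\RR^n)\text{ uniformly in }t,\\
w(x,\cdot)\in A^-_\infty(\RR)\text{ uniformly in }x.
\end{array}\right.
\end{equation}
Here $A_\infty^-$ is the union of Sawyer's one-sided classes \cite{Saw}. Thus the equation itself forces space and time to decouple. The strong class is nevertheless too small, because it ignores the direction of time. We show that \eqref{known} holds, in the full generality of \cite{AB}, for weights that are $A_{q/p}$ in space and only $A^-_{q/p}$ in time. These differ from the time-lag weights of Kinnunen and Saari \cite{KS}, which use a single family of cylinders.

\emph{Our second result answers the question of \cite{AB}.} The estimate behind \eqref{known} has a scaling deficit, so it is weaker than the one in \eqref{intro1} and may hold for more weights. Let $A_r(\ka)$ be the Muckenhoupt class of the cylinders $Q_{\rho,\rho^\ka}$, and set
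\begin{equation}\label{kp}
\ka_p:=\frac{p(n+2)-2n}{2}=2+\frac{(p-2)(n+2)}{2}.
\end{equation}
For each $q\ge p$ and $0<\ka_1\le\ka_2$, we prove that
\[
\text{the implication in \eqref{known} holds for all }w\in A_{q/p}(\ka_1)\cap A_{q/p}(\ka_2)
\quad\Longleftrightarrow\quad\{2,\ka_p\}\subset[\ka_1,\ka_2].
\]
In particular it fails for the usual parabolic Muckenhoupt weights whenever $p\neq2$. The two critical families coincide exactly when $p=2$, and $\ka_p>0$ is exactly the condition $p>\frac{2n}{n+2}$.

We comment briefly on the proofs. Necessity comes from the two-parameter scaling group of the equation, which lets a fixed solution be concentrated on a time slice or on a time line. Sufficiency uses the intrinsic stopping radii of \cite{KL1,AM}, a good-$\la$ inequality in the manner of \cite{CF}, and known unweighted local estimates, quoted in Subsection \ref{ss:local}. The new ingredients are a covering argument for backward cylinders that needs no doubling property of the weight, and a bound for the maximal function over all relevant intrinsic cylinders by a composition of two one-parameter maximal functions.

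The equivalence \eqref{intro1} does not identify the weights for a single fixed $q$. In the time variable we prove that $A^-_{q/p}$ is sufficient and that $A^-_{q/(p-1)}$ is necessary. The index $q/(p-1)$ is the one conjectured to be optimal in \cite{AB}. We do not claim that it is sufficient. The elliptic form of that conjecture was disproved by Schikorra \cite{Sch}, following Colombo and Tione \cite{CT}.

The paper is organized as follows. Section \ref{s:prelim} contains the assumptions and the quoted results, and Section \ref{s:main} the main theorems. In Section \ref{s:comp} we prove a comparison estimate on backward cylinders, and in Section \ref{s:cover} the good-$\la$ inequality. The weighted estimates are proved in Section \ref{s:suff}, the characterization in Section \ref{s:nec}, and the sharpness of the two families in Section \ref{s:sharp}.

\section{Preliminaries}\label{s:prelim}

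Throughout the paper, $n\ge2$ and $\frac{2n}{n+2}<p<\infty$.

\subsection{Notation}
For $z=(x,t)$ and $\rho,s,\la>0$, we write
\begin{gather*}
Q_{\rho,s}(z):=B_\rho(x)\times(t-s,t+s),\qquad Q^-_{\rho,s}(z):=B_\rho(x)\times(t-s,t),\\
Q^\la_\rho(z):=Q_{\rho,\la^{2-p}\rho^2}(z),\qquad Q^{\la,-}_\rho(z):=Q^-_{\rho,\la^{2-p}\rho^2}(z),\qquad\theta Q_{\rho,s}(z):=Q_{\theta\rho,\theta^2s}(z).
\end{gather*}
The same intrinsic cylinders are used for $p<2$ and for $p\ge2$. They satisfy
\begin{equation}\label{vol}
\la^p|Q^{\la,-}_\rho|=|B_1|\,\la^2\rho^{n+2}.
\end{equation}
We set $\av{g}{m,E}:=(\fint_E|g|^m)^{1/m}$, which is the essential supremum of $|g|$ if $m=\infty$. A \emph{weight} is a locally integrable function that is positive almost everywhere, and $w(E):=\int_Ew$.

\subsection{Assumptions on the nonlinear structure}
The map $\cA:\RR^{n+1}\times\RR^n\to\RR^n$ is a Carath\'eodory function, differentiable in $\zeta\neq0$, with $\cA(z,0)=0$ and
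\begin{equation}\label{structure}
\begin{aligned}
(\cA(z,\zeta)-\cA(z,\eta))\cdot(\zeta-\eta)&\ge\Lambda_0(|\zeta|^2+|\eta|^2)^{\frac{p-2}2}|\zeta-\eta|^2,\\
|\cA(z,\zeta)-\cA(z,\eta)|&\le\Lambda_1(|\zeta|^2+|\eta|^2)^{\frac{p-2}2}|\zeta-\eta|.
\end{aligned}
\end{equation}
A constant is \emph{structural} if it depends only on $n,p,\Lambda_0,\Lambda_1$. Dependence on these four numbers is not displayed.

\subsection{Smallness assumption}
Either $\Om$ is a bounded domain and $0<S_0<\infty$, or $\Om=\RR^n$ and $S_0=\infty$.

\begin{definition}
Let $0<\gamma<\frac1{100}$. The pair $(\cA,\Om)$ is \emph{$(\gamma,S_0)$-vanishing} if the following hold for every finite $\rho\in(0,S_0]$.
\begin{enumerate}
\item[(i)] For all $s>0$ and $z_0=(x_0,t_0)$,
\[
\fint_{Q_{\rho,s}(z_0)}\sup_{\zeta\neq0}\frac{|\cA(x,t,\zeta)-\fint_{B_\rho(x_0)}\cA(y,t,\zeta)\,dy|}{|\zeta|^{p-1}}\,dx\,dt\le\gamma.
\]
\item[(ii)] For every $x_0\in\partial\Om$ there are orthonormal coordinates $y$ centered at $x_0$ in which
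\[
B_\rho\cap\{y_n>\gamma\rho\}\subset B_\rho\cap\Om\subset\{y_n>-\gamma\rho\}.
\]
\end{enumerate}
\end{definition}

In \cite{AB}, condition (i) is required for $s\le S_0^2$. This is equivalent, since a long time interval can be cut into short ones.

\subsection{Muckenhoupt weights and maximal functions}
Let $1\le r<\infty$. A weight $w$ satisfies the $A_r$ condition on a family of sets if
\[
[w]:=\sup_Q\ \av{w}{1,Q}\,\av{w^{-1}}{\frac1{r-1},Q}<\infty,
\]
where $Q$ runs over the family. Balls in $\RR^n$ give the class $A_r(\RR^n)$. All cylinders $Q_{\rho,s}(z)$ give the \emph{strong} class $A_r$. For $\ka>0$, the cylinders $Q_{\rho,\rho^\ka}(z)$ with $\rho>0$ and $z\in\RR^{n+1}$ give the class $A_r(\ka)$. A weight $v$ on $\RR$ is in Sawyer's class $A_r^-$ if
\[
[v]_{A_r^-}:=\sup_{a\in\RR,\,h>0}\ \av{v}{1,(a,a+h)}\,\av{v^{-1}}{\frac1{r-1},(a-h,a)}<\infty.
\]

\begin{definition}
A weight $w$ on $\RR^{n+1}$ belongs to $\bA_r^-$ if
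\[
[w]_{\bA_r^-}:=\esssup_t\,[w(\cdot,t)]_{A_r(\RR^n)}+\esssup_x\,[w(x,\cdot)]_{A_r^-}<\infty.
\]
We put $\bA^-_\infty:=\bigcup_{r<\infty}\bA_r^-$.
\end{definition}

By Lebesgue differentiation, every strong $A_r$ weight is in $\bA_r^-$. The inclusion is strict: multiplication by a positive nonincreasing function of $t$ does not increase $[w]_{\bA_r^-}$, so these weights need not be doubling. The definition also gives
\begin{equation}\label{trunc}
[\min\{w,k\}]_{\bA_r^-}\le C(r)[w]_{\bA_r^-}\qquad\text{for all }k>0.
\end{equation}

Let $M_x$ be the Hardy--Littlewood maximal operator on $\RR^n$, let $M_t^-g(t):=\sup_{h>0}\fint_{t-h}^t|g|$, and let $M_\ka$ be the uncentered maximal operator of the cylinders $Q_{\rho,\rho^\ka}$. The next lemma combines the weighted maximal theorem with the fact that a power slightly above one of an $A_m$ weight is again an $A_m$ weight. See \cite{CF}, \cite{Saw,MOT} and \cite{Cal} for the three cases.

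\begin{lemma}\label{l:max}
Let $1\le r<m<\infty$, and let $v$ belong to $A_r(\RR^n)$, $A_r^-$ or $A_r(\ka)$. There are $\sigma_0,C>0$, depending only on $n,r,m,\ka$ and a bound for $[v]$, such that $M_x$, $M_t^-$ or $M_\ka$, respectively, has norm at most $C$ on $L^m(v^{1+\sigma})$ for $0\le\sigma\le\sigma_0$.
\end{lemma}

\subsection{Weak solutions}
Let $V$ be the completion of $C_c^\infty(\Om)$ under the norm $\|\varphi\|_2+\|\nabla\varphi\|_p$. A datum $\ff\in L^p(\Om_T;\RR^n)$ is always extended by zero. By the theory of monotone operators \cite{Lions}, there is a unique $u\in C(\RR;L^2(\Om))\cap L^p_{loc}(\RR;V)$ that vanishes for $t\le-T$ and solves the equation in \eqref{main} on $\Om\times\RR$ in the sense of distributions. We extend $u$ by zero outside $\Om$. It satisfies
\begin{equation}\label{energy}
\sup_t\|u(t)\|_2^2+\iint_{\RR^{n+1}}|\nabla u|^p\,dz\le C\iint_{\Om_T}|\ff|^p\,dz.
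\end{equation}
The values of $u$ before a given time depend only on the values of $\ff$ before that time. The intrinsic change of variables
\begin{equation}\label{scaling}
u\mapsto\frac{u(x_0+\rho x,t_0+st)}{\la\rho},\qquad\ff\mapsto\frac{\ff(x_0+\rho x,t_0+st)}{\la},\qquad s=\la^{2-p}\rho^2,
\end{equation}
preserves \eqref{structure} and turns a $(\gamma,S_0)$-vanishing pair into a $(\gamma,S_0/\rho)$-vanishing pair. It leaves invariant the model equation
\begin{equation}\label{model}
u_t-\dv(|\nabla u|^{p-2}\nabla u)=\dv(|\ff|^{p-2}\ff).
\end{equation}

We use three classical facts about \eqref{model} from \cite[Chapters III--VI, VIII, IX]{DiB}. Solutions with bounded $\ff$ are continuous. Where $\ff=0$, the comparison principle holds. Also where $\ff=0$, the gradient is locally H\"older continuous, with local bounds in terms of $\|\nabla u\|_{L^p}$.

\begin{lemma}\label{l:stab}
Let $\Om_k$ be domains such that each ball lies in $\Om_k$ for large $k$. Let $u_k$ solve \eqref{model} on $\Om_k$ with zero lateral and initial values and datum $\ff_k$. Suppose that all $\ff_k$ vanish for $|t|>T$ and that $\ff_k\to\ff$ in $L^p$. Then $\nabla u_k\to\nabla u$ in $L^p(\RR^n\times(-T,T))$, where $u$ is the solution on $\RR^n$ with datum $\ff$.
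\end{lemma}

\begin{proof}
Write $\cA(\zeta)=|\zeta|^{p-2}\zeta$. By \eqref{energy}, along a subsequence $u_k\rightharpoonup u$ in the energy space, $u_k(T)\rightharpoonup u(T)$ in $L^2$ and $\cA(\nabla u_k)\rightharpoonup\chi$ in $L^{p'}$. Moreover $u_t=\dv(\chi+\cA(\ff))$ and $u(-T)=0$. The energy identities for $u_k$ and $u$ on $(-T,T)$ give
\[
\limsup_k\iint|\nabla u_k|^p\le-\tfrac12\|u(T)\|_2^2-\iint\cA(\ff)\cdot\nabla u=\iint\chi\cdot\nabla u.
\]
Hence $\iint(\cA(\nabla u_k)-\cA(\nabla u))\cdot(\nabla u_k-\nabla u)\to0$. The gradients therefore converge strongly, and $\chi=\cA(\nabla u)$. By uniqueness, the whole sequence converges.
\end{proof}

\subsection{Known local estimates}\label{ss:local}
In this subsection, $(\cA,\Om)$ is $(\gamma,S_0)$-vanishing with $S_0\ge8$, the origin lies in $\Om$, and
\[
K_\rho:=(B_\rho\cap\Om)\times(-\rho^2,\rho^2),\qquad K_\rho^-:=K_\rho\cap\{t<0\}.
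\]
The three results below are local. At the scales involved, the complement of $\Om$ satisfies a measure density condition with a dimensional constant. A \emph{homogeneous solution} is a weak solution of $h_t=\dv\cA(z,\nabla h)$ that vanishes on the part of the lateral boundary lying in $\partial\Om\times\RR$.

\begin{lemma}[{\cite[Theorem 5.3]{AB}}]\label{l:A}
For each $\ve>0$ there is $\beta_1(\ve)>0$ with the following property. Let $K$ be $K_4$ or $K_4^-$, let $u$ solve \eqref{main}, and let $h$ be the homogeneous solution in $K$ with $h=u$ on $\partial_pK$. Then, for $0<\beta<\beta_1(\ve)$,
\[
\iint_K|\nabla u-\nabla h|^{p-\beta}\,dz\le\ve\iint_K|\nabla u|^{p-\beta}\,dz+C(\ve,\beta)\iint_K|\ff|^{p-\beta}\,dz.
\]
\end{lemma}

The case of $K_4^-$ reduces to that of $K_4$ by an affine change of time, which changes $\Lambda_0$ and $\Lambda_1$ by a factor $2$.

\begin{lemma}[{\cite{KL2}, \cite[Theorem 1.1]{AB2}}]\label{l:B}
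There is a structural $\beta_2>0$ such that, for $0<\beta<\beta_2$, every homogeneous solution in $K_4$ with $\iint_{K_4}|\nabla h|^{p-\beta}\,dz\le M$ satisfies $\iint_{K_2}|\nabla h|^p\,dz\le C(M,\beta)$.
\end{lemma}

\begin{lemma}[{\cite[Section 2]{BD}; see also \cite{BOR} and \cite[Section 5]{AB}}]\label{l:C}
For each $M>0$ there is $N(M)\ge1$, and for each $\ve>0$ there is then $\gamma(M,\ve)>0$, with the following property. If $\gamma\le\gamma(M,\ve)$, every homogeneous solution in $K_2$ with $\iint_{K_2}|\nabla h|^p\,dz\le M$ satisfies
\[
\iint_{K_1}(|\nabla h|-N(M))_+^p\,dz\le\ve.
\]
\end{lemma}

This is the interior and boundary approximation of $\nabla h$ in $L^p$ by bounded gradients. To obtain the stated form, cover $K_1$ by $C(M)$ intrinsic cylinders on which the normalization of \cite{BD} holds.

\section{Main Results}\label{s:main}

\begin{definition}
A nonnegative $w\in L^1_{loc}(\RR^{n+1})$ is \emph{$q$-admissible}, with constant $C_0$, if for every bounded and compactly supported $\ff$ the solution of \eqref{model} on $\Om=\RR^n$ satisfies
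\begin{equation}\label{adm}
\iint_{\RR^{n+1}}|\nabla u|^qw\,dz\le C_0\iint_{\RR^{n+1}}|\ff|^qw\,dz.
\end{equation}
\end{definition}

The first theorem is the characterization.

\begin{theorem}\label{t:char}
Let $p\neq2$ and let $w$ be a weight on $\RR^{n+1}$. The following are equivalent.
\begin{enumerate}
\item[(a)] $w$ is $q$-admissible for some finite $q>\max\{1,p-1\}$.
\item[(b)] $w$ is $q$-admissible for all sufficiently large finite $q$.
\item[(c)] $w\in\bA_\infty^-$.
\end{enumerate}
More precisely, every $w\in\bA^-_{q/p}$ with $q\ge p$ is $q$-admissible. Conversely, if (a) holds with constant $C_0$, then
\begin{equation}\label{necessary}
\esssup_x\,[w(x,\cdot)]_{A^-_{q/(p-1)}}\le C\qquad\text{and}\qquad\esssup_t\,[w(\cdot,t)]_{A_r(\RR^n)}\le C,
\end{equation}
where $r,C<\infty$ depend only on $n,p,q,C_0$.
\end{theorem}

\begin{corollary}\label{c:strong}
Let $p\neq2$. A weight $w$ is a strong $A_r$ weight for some $r<\infty$ if and only if both $w(x,t)$ and $w(x,-t)$ satisfy (a).
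\end{corollary}

\begin{remark}
Both statements are false for $p=2$. The weight $(|x|+|t|^{1/2})^{-n-1}$ lies in $A_1(2)$, so the theory of parabolic singular integrals shows that it is $q$-admissible for the heat equation for all $1<q<\infty$. Its time slices are not uniformly doubling as $t\to0$.
\end{remark}

The sufficiency part holds for general equations and domains.

\begin{theorem}\label{t:one}
Let $p\le q<\infty$ and $w\in\bA^-_{q/p}$. There are $\gamma,C>0$, depending only on $q$ and $[w]_{\bA^-_{q/p}}$, such that if $(\cA,\Om)$ is $(\gamma,S_0)$-vanishing and $\ff\in L^p(\Om_T)$, then the solution of \eqref{main} satisfies
\[
\iint_{\Om_T}|\nabla u|^qw\,dz\le C\iint_{\Om_T}|\ff|^qw\,dz+C\,w(\Om_T)\left(S_0^{-n-2}\iint_{\Om_T}|\ff|^p\,dz\right)^{q/2}.
\]
The last term is absent when $\Om=\RR^n$.
\end{theorem}

The last theorem determines which of the classes $A_{q/p}(\ka)$ are needed on a bounded domain. Recall $\ka_p$ from \eqref{kp}.

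\begin{theorem}\label{t:two}
Let $p\le q<\infty$, let $0<\ka_1\le\ka_2<\infty$, and let $\Om$ be bounded.
\begin{enumerate}
\item[(i)] Suppose that $\{2,\ka_p\}\subset[\ka_1,\ka_2]$ and $w\in A_{q/p}(\ka_1)\cap A_{q/p}(\ka_2)$. There is $\gamma>0$, depending only on $q,\ka_1,\ka_2$ and the two Muckenhoupt constants, such that if $(\cA,\Om)$ is $(\gamma,S_0)$-vanishing and $\ff\in L^q_w(\Om_T)$, then $\ff\in L^p(\Om_T)$ and
\[
\frac1{w(\Om_T)}\iint_{\Om_T}|\nabla u|^qw\,dz\le C\left(1+\frac1{w(\Om_T)}\iint_{\Om_T}|\ff|^qw\,dz\right)^{\vartheta}.
\]
Here $\vartheta=\vartheta(\ka_1,\ka_2)$, and $C$ depends on the same quantities as $\gamma$ and on $\operatorname{diam}\Om$, $T$, $S_0$.
\item[(ii)] Suppose that $\{2,\ka_p\}\not\subset[\ka_1,\ka_2]$. Then there are a weight $w$, belonging to $A_{q/p}(\ka)$ for every $\ka\in[\ka_1,\ka_2]$, and a datum $\ff\in L^p(\Om_T)\cap L^q_w(\Om_T)$, such that the solution of \eqref{main} with $\cA=|\zeta|^{p-2}\zeta$ has $\nabla u\notin L^q_w(\Om_T)$.
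\end{enumerate}
\end{theorem}

\begin{remark}
Lemma \ref{l:spike} produces weights in $A_1(2)\cap A_1(\ka_p)$ that are not strong $A_r$ weights for any $r$. So part (i) is a strict extension of \eqref{known}.
\end{remark}

\section{Comparison estimates}\label{s:comp}

One-sided weights require an estimate that uses only the past of a point and holds up to the top of the cylinder. The endpoint $q=p$ requires it below the natural exponent.

\begin{proposition}\label{p:comp}
There is a structural $N\ge1$ such that for each $\ve\in(0,1)$ there are $\gamma,\delta\in(0,1)$ and $p_0\in(1,p)$, depending only on $\ve$, with the following property. Let $(\cA,\Om)$ be $(\gamma,S_0)$-vanishing, $z\in\Om\times\RR$, $\la>0$ and $0<8\rho\le S_0$. If
\[
\av{\nabla u}{p_0,Q^{\la,-}_{4\rho}(z)}\le\la\qquad\text{and}\qquad\av{\ff}{p_0,Q^{\la,-}_{4\rho}(z)}\le\delta\la,
\]
then
\begin{equation}\label{excess}
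\av{(|\nabla u|-N\la)_+}{p_0,Q^{\la,-}_\rho(z)}\le\ve\la.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{scaling}, we may take $z=0$ and $\rho=\la=1$, and we may enlarge $T$. Put $\tilde u(x,t):=u(x,-|t|)$. Since $u\in C(\RR;L^2)$, this function solves \eqref{main} with a datum $\tilde\ff$ that equals $\ff$ for $t<0$. For $t>0$, the datum is given by
\[
(|\tilde\ff|^{p-2}\tilde\ff)(x,t)=-(|\ff|^{p-2}\ff)(x,-t)-\cA(x,-t,\nabla u(x,-t))-\cA(x,t,\nabla u(x,-t)).
\]
Thus $|\tilde\ff|(x,t)\le C(|\ff|+|\nabla u|)(x,-|t|)$. Let $h$ be the homogeneous solution in $K_4$ with $h=\tilde u$ on $\partial_pK_4$.

Fix a structural $\beta_*\in(0,\min\{\beta_1(1),\beta_2,p-1\})$. We shall take $p_0\ge p-\beta_*$ and $\delta<1$. H\"older's inequality then bounds the $L^{p-\beta_*}(K_4)$ norms of $\nabla\tilde u$ and $\tilde\ff$ by a structural constant. Lemma \ref{l:A} on $K_4$, with parameters $1$ and $\beta_*$, followed by Lemma \ref{l:B}, gives $\iint_{K_2}|\nabla h|^p\le M$ with $M$ structural. Let $N:=N(M)$ be as in Lemma \ref{l:C}.

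Given $\ve'\in(0,1)$, take $\gamma:=\gamma(M,\ve')$, then $p_0:=p-\beta$ with $0<\beta<\min\{\beta_*,\beta_1(\ve')\}$, and then $\delta$ with $C(\ve',\beta)\delta\le\ve'$. Since $h=u$ on $\partial_pK_4^-$, Lemma \ref{l:A} on $K_4^-$ gives $\iint_{K_4^-}|\nabla u-\nabla h|^{p_0}\le C\ve'$. With Lemma \ref{l:C}, we get
\[
\|(|\nabla u|-N)_+\|_{L^{p_0}(K_1^-)}\le\|\nabla u-\nabla h\|_{L^{p_0}(K_1^-)}+C\|(|\nabla h|-N)_+\|_{L^p(K_1)}\le C(\ve')^{1/p}.
\]
Here $C$ is structural, so \eqref{excess} follows for small $\ve'$.
\end{proof}

\section{Covering arguments}\label{s:cover}

In this section $0<\ve\le\ve_0$, where $\ve_0$ is a small structural constant. We take $N,\gamma,\delta,p_0$ from Proposition \ref{p:comp} and assume that $(\cA,\Om)$ is $(\gamma,S_0)$-vanishing. With the convention $\sup\emptyset=0$, define
\begin{align*}
\fr(z,\la)&:=\sup\{\rho>0:\av{\nabla u}{p_0,Q^{\la,-}_\rho(z)}>\la\},\\
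\fF(z)&:=\sup\{\mu>0:\av{\ff}{p_0,Q^{\mu,-}_\rho(z)}>\delta\mu\ \text{ for some }\rho>0\}.
\end{align*}
Both are lower semicontinuous in $z$. By H\"older's inequality and \eqref{vol},
\begin{equation}\label{rbound}
|B_1|\,\la^2\fr(z,\la)^{n+2}\le\iint|\nabla u|^p\,dz.
\end{equation}
If $\fr(z,\la)>0$, the average in its definition equals $\la$ at $\rho=\fr(z,\la)$. We also set
\begin{equation}\label{la0}
\la_0:=\left(\frac{8^{n+2}}{\ve^p|B_1|S_0^{n+2}}\iint|\nabla u|^p\,dz\right)^{1/2},
\end{equation}
so that $\la_0=0$ when $\Om=\RR^n$.

\begin{lemma}\label{l:stop}
Let $z\in\Om_T$ and $\la>\max\{\la_0,\fF(z)\}$. Then \eqref{excess} holds for all positive $\rho\ge\fr(z,\la)$, and
\begin{equation}\label{decay}
(2N\la)^2\,\fr(z,2N\la)^{n+2}\le\tfrac12\,\la^2\,\fr(z,\la)^{n+2}.
\end{equation}
\end{lemma}

\begin{proof}
If $8\rho\le S_0$, Proposition \ref{p:comp} applies. If $8\rho>S_0$, then \eqref{vol} and \eqref{la0} give $\av{\nabla u}{p,Q_\rho^{\la,-}(z)}\le\ve\la$. This proves the first claim.

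For the second, assume $\rho:=\fr(z,2N\la)>0$ and put $R:=\max\{2N\rho,\fr(z,\la)\}$. The cylinder $Q':=Q^{2N\la,-}_\rho(z)$ lies in $Q_R^{\la,-}(z)$, and
\[
\av{(|\nabla u|-N\la)_+}{p_0,Q'}\ge2N\la-N\la\ge\la.
\]
Hence \eqref{excess} at radius $R$ gives $|Q'|\le\ve|Q_R^{\la,-}|$, that is, $(2N)^{2-p}\rho^{n+2}\le\ve R^{n+2}$. If $\ve_0<(2N)^{-n-p}$, this excludes $R=2N\rho$. So $R=\fr(z,\la)$, and \eqref{decay} follows because $(2N)^p\ve\le\frac12$.
\end{proof}

Put $c_0:=(4N)^{-p}$. Given $\la>0$, $R\in(0,\infty]$, $L\ge1$ and $\tau\in(0,1)$, consider the following conditions on a weight.
\begin{description}
\item[(W1)] For every $Q=Q^\la_\rho(z)$ with $\rho\le R$ and every measurable $F\subset Q$,
\[
w(F)\le L\,(|F|/|Q|)^\tau\,w(2Q).
\]
\item[(W2)] For every measurable $F\subset\RR^{n+1}$,
\[
w\big(\{z:|F\cap Q_\rho^{\la,-}(z)|>\tfrac{c_0}2|Q_\rho^{\la,-}|\text{ for some }\rho\le R\}\big)\le L\,w(F).
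\]
\end{description}

\begin{proposition}\label{p:good}
Let $\la>\la_0$ and suppose that (W1) and (W2) hold. Then the sets
\[
E:=\{z\in\Om_T:|\nabla u(z)|>2N\la,\ \fF(z)<\la,\ \fr(z,\la)\le R\},\qquad O:=\{z\in\Om_T:|\nabla u(z)|>\la/2\}
\]
satisfy $w(E)\le C(n)L^2\ve^{\tau/2}\,w(O)$.
\end{proposition}

\begin{proof}
We omit the superscript $\la$. The cylinders $Q_\rho(z)$ are the open balls of the metric
\[
d(z,z'):=\max\{|x-x'|,(\la^{p-2}|t-t'|)^{1/2}\}.
\]
After removing a null set from $E$, Lebesgue's theorem gives $\fr_z:=\fr(z,\la)>0$ for all $z\in E$.

\emph{Step 1: densities.} Let $z\in E$. Lemma \ref{l:stop} and Chebyshev's inequality give
\begin{equation}\label{Esmall}
|E\cap Q^-_\rho(z)|\le\ve|Q_\rho^-|\qquad\text{for all }\rho\ge\fr_z.
\end{equation}
On $Q^-_{\fr_z}(z)$ we have $|\nabla u|\le\la/2+N\la\chi_O+(|\nabla u|-N\la)_+$. Taking $L^{p_0}$ averages gives $1\le\frac12+N\av{\chi_O}{p_0,Q^-_{\fr_z}(z)}+\ve$. If $\ve_0\le\frac14$, it follows that
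\begin{equation}\label{Olarge}
|O\cap Q^-_{\fr_z}(z)|\ge c_0|Q^-_{\fr_z}|.
\end{equation}

\emph{Step 2: an enlargement of $E$.} Call a $d$-ball $Q$ \emph{dense} if $|E\cap Q|>\sqrt\ve\,|Q|$, and let $U$ be the union of all dense balls. This open set contains almost every point of $E$. It has finite measure by Vitali's lemma.

Let $Q$ be a dense ball of radius $\rho$. Choose $z\in E\cap Q$ so that at least half of $E\cap Q$, in measure, lies at times earlier than that of $z$. This half is contained in $Q^-_{2\rho}(z)$. By \eqref{Esmall},
\[
\sqrt\ve\,\rho^{n+2}\le\ve\max\{2\rho,\fr_z\}^{n+2}.
\]
If $\ve_0<2^{-2n-4}$, the maximum must be $\fr_z$. Therefore
\begin{equation}\label{densesmall}
\rho\le\ve^{\frac1{2n+4}}\,\fr_z<R.
\end{equation}
For every $z'\in Q$, we then have
\[
|Q^-_{\fr_z}(z)\setminus Q^-_{\fr_z}(z')|\le C(n)\frac{\rho}{\fr_z}|Q^-_{\fr_z}|<\frac{c_0}2|Q^-_{\fr_z}|,
\]
provided $\ve_0$ is small. By \eqref{Olarge}, the density of $O$ in $Q^-_{\fr_z}(z')$ exceeds $c_0/2$. Hence (W2) gives
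\begin{equation}\label{UO}
w(U)\le L\,w(O).
\end{equation}

\emph{Step 3: Whitney covering.} For $\zeta\in U$ put $\rho(\zeta):=\min\{d(\zeta,U^c)/8,R\}$. By Vitali's lemma, $U$ is covered by balls $Q_j=Q_{\rho(\zeta_j)}(\zeta_j)$ such that the balls $\frac15Q_j$ are disjoint. The balls $2Q_j$ lie in $U$. Their overlap is at most $C(n)$, because $\rho(\cdot)$ is $\frac18$-Lipschitz.

If $\rho(\zeta_j)=R$, then $Q_j$ is not dense, by \eqref{densesmall}. Otherwise $9Q_j$ meets $U^c$, so $9Q_j$ is not dense. In both cases $|E\cap Q_j|\le9^{n+2}\sqrt\ve\,|Q_j|$. By (W1),
\[
w(E)\le\sum_jw(E\cap Q_j)\le C(n)L\ve^{\tau/2}\sum_jw(2Q_j)\le C(n)L\ve^{\tau/2}w(U).
\]
Together with \eqref{UO}, this proves the proposition.
\end{proof}

\section{Proof of Theorem \ref{t:one} and Theorem \ref{t:two}(i)}\label{s:suff}

Two observations are common to both proofs.

The first is a way to verify (W1). Suppose that a maximal operator $\cM$ is bounded on $L^m(w^{1+\sigma})$ with $\sigma>0$. Suppose also that $Q'\subset2Q$, $|Q'|=|Q|$, and $\cM(g\chi_{Q'})\ge c\fint_{Q'}g$ on $Q$ for all $g\ge0$. Take $g=w^{-(1+\sigma)/m}$. Jensen's inequality gives $\fint_{Q'}g\ge\av{w}{1,Q'}^{-(1+\sigma)/m}$, so the boundedness of $\cM$ yields
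\begin{equation}\label{RH}
\av{w}{1+\sigma,Q}\le C\av{w}{1,Q'}.
\end{equation}
By H\"older's inequality, (W1) holds for $Q$ with $\tau=\sigma/(1+\sigma)$.

The second is the usual absorption. Let $\phi(\la):=w(\{z\in\Om_T:|\nabla u|>\la\})$, and suppose that for some $G\ge0$,
\begin{equation}\label{goodla}
\phi(2N\la)\le\tfrac12(4N)^{-q}\phi(\la/2)+w(\{G\ge\la\})\qquad\text{for all }\la>\la_1.
\end{equation}
Assume that $\int_0^\Lambda\la^{q-1}\phi(\la)\,d\la<\infty$ for all finite $\Lambda$. Multiply \eqref{goodla} by $\la^{q-1}$, integrate up to $\Lambda$, absorb the first term on the right, and let $\Lambda\to\infty$. This gives
\begin{equation}\label{absorbed}
\iint_{\Om_T}|\nabla u|^qw\,dz\le C(q)\left(\la_1^q\,w(\Om_T)+\iint G^qw\,dz\right),
\end{equation}
where the first term is absent if $\la_1=0$. The finiteness assumption holds if $\Om$ is bounded. It also holds if $w$ is bounded, since $\nabla u\in L^p$ and $q\ge p$.

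\subsection{One-sided weights}

\begin{proof}[Proof of Theorem \ref{t:one}]
By \eqref{trunc} and monotone convergence, we may assume that $w$ is bounded. Let
\[
\cM^-g(z):=\sup_{\rho,s>0}\fint_{Q^-_{\rho,s}(z)}|g|\le M_xM_t^-g(z).
\]
By Lemma \ref{l:max} and Fubini's theorem, for each $m>q/p$ the operator $\cM^-$ is bounded on $L^m(w)$, and on $L^m(w^{1+\sigma})$ for some $\sigma>0$.

First take $m=q/p+1$. The bound on $L^m(w)$, applied to $\chi_F$, gives (W2). For $Q=Q_{\rho,s}(x,t)$ put $Q':=Q_{\rho,s}(x,t-2s)\subset2Q$. Then $Q'\subset Q^-_{2\rho,4s}(z')$ for every $z'\in Q$, so \eqref{RH} gives (W1). Both conditions hold for every $\la$ with $R=\infty$, and $L,\tau$ depend only on $q$ and $[w]_{\bA^-_{q/p}}$.

Now fix $\ve\le\ve_0$ such that
\begin{equation}\label{choice}
C(n)L^2\ve^{\tau/2}\le\tfrac12(4N)^{-q}.
\end{equation}
This fixes $\gamma,\delta,p_0$. Proposition \ref{p:good} gives \eqref{goodla} with $\la_1=\la_0$ and $G=\fF$. Since $\fF^{p_0}\le\delta^{-p_0}\cM^-(|\ff|^{p_0})$ and $q/p_0>q/p$, we have
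\[
\iint\fF^qw\,dz\le C\iint_{\Om_T}|\ff|^qw\,dz.
\]
The theorem follows from \eqref{absorbed}, \eqref{la0} and \eqref{energy}.
\end{proof}

\subsection{Two families of cylinders}
Assume that $\{2,\ka_p\}\subset[\ka_1,\ka_2]$, and let
\[
\cB:=\{Q_{\rho,s}(z):z\in\RR^{n+1},\ 0<\rho\le1,\ \rho^{\ka_2}\le s\le\rho^{\ka_1}\}.
\]
As $\la$ runs from $1$ to $\rho^{-(n+2)/2}$, the number $\la^{2-p}\rho^2$ runs from $\rho^2$ to $\rho^{\ka_p}$. Hence
\begin{equation}\label{inB}
Q^\la_\rho(z)\in\cB\qquad\text{whenever }\la\ge1\text{ and }\la^2\rho^{n+2}\le1.
\end{equation}
For $\theta\ge1$, let $\cM_\theta$ be the uncentered maximal operator of the family $\{\theta Q:Q\in\cB\}$.

\begin{lemma}\label{l:two}
There is $b=b(n,\ka_1,\ka_2)$ such that $\cM_\theta g\le2\theta^bM_{\ka_1}M_{\ka_2}g$ for all $\theta\ge1$.
\end{lemma}

\begin{proof}
First let $\theta=1$. Take $B\times I\in\cB$ with parameters $\rho,s$, and a point $(x,t)\in B\times I$. Put $s':=\rho^{\ka_2}\le s$ and $\rho':=s^{1/\ka_1}\le\rho$. For $(y,t')\in B\times I$,
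\[
M_{\ka_2}g(y,t')\ge\fint_{t'-s'}^{t'+s'}\fint_B|g|.
\]
For each $t''\in I$, at least half of $(t''-s',t''+s')$ lies in $I$. So averaging in $t'\in I$ gives
\[
\fint_IM_{\ka_2}g(y,t')\,dt'\ge\frac12\fint_{B\times I}|g|\qquad\text{for every }y\in B.
\]
Choose a ball $B'\subset B$ of radius $\rho'$ that contains $x$. Then $B'\times I$ is a cylinder of the family with exponent $\ka_1$, and averaging in $y\in B'$ proves the claim.

For general $\theta$, conjugate this inequality by the dilation $(x,t)\mapsto(\theta x,\theta^2t)$. It remains to note that $\theta Q_{\rho,\rho^\ka}\subset Q_{\Theta\rho,(\Theta\rho)^\ka}$ for $\Theta=\theta^{\max\{1,2/\ka\}}$, with ratio of volumes at most $\Theta^{n+\ka}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:two}(i)]
H\"older's inequality and the $A_{q/p}(\ka_1)$ condition on a cylinder containing $\Om_T$ give
\begin{equation}\label{fLp}
\iint_{\Om_T}|\ff|^p\,dz\le CX^{p/q},\qquad X:=\frac1{w(\Om_T)}\iint_{\Om_T}|\ff|^qw\,dz.
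\end{equation}
Let $m=q/p+1$. By Lemmas \ref{l:max} and \ref{l:two}, $\cM_1$ is bounded on $L^m(w)$ and on $L^m(w^{1+\sigma})$ for some $\sigma>0$. Using \eqref{inB}, and \eqref{RH} with $Q'=Q$, we see that (W1) and (W2) hold for every $\la\ge1$ with $R=\la^{-2/(n+2)}$. The constants $L,\tau$ do not depend on $\la$. Fix $\ve$ as in \eqref{choice}. This fixes $\gamma,\delta,p_0$, independently of $\ff$.

Put $H:=2+C_1\iint|\ff|^p\,dz$. By \eqref{vol}, \eqref{energy} and \eqref{rbound}, we can choose $C_1=C_1(\delta)$ so that $\la^2\fr(z,\la)^{n+2}\le H$ for all $z$ and $\la$, and so that
\[
\av{\ff}{p_0,Q^{\mu,-}_\rho(z)}>\delta\mu\quad\Longrightarrow\quad\mu^2\rho^{n+2}\le H.
\]
With $\theta:=H^{1/(n+2)}$, this implication and \eqref{inB} show that
\begin{equation}\label{Fbound}
\fF^{p_0}\le2\delta^{-p_0}\cM_\theta(|\ff|^{p_0})\qquad\text{on }\{\fF>1\}.
\end{equation}

Let $k:=\lceil\log_2H\rceil$, $D:=(2N)^k$ and $\la_1:=D\max\{1,\la_0\}$. Suppose that $\la>\la_1$, $z\in\Om_T$ and $D\fF(z)<\la$. Applying \eqref{decay} at the $k$ levels $\la/D,\dots,\la/(2N)$ gives
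\[
\la^2\fr(z,\la)^{n+2}\le2^{-k}H\le1,
\]
that is, $\fr(z,\la)\le R$. So Proposition \ref{p:good} gives \eqref{goodla} with $G=D\fF\chi_{\{\fF>1\}}$.

We have $D\le2NH^{\log_2(2N)}$ and $\la_0\le CH^{1/2}$. By \eqref{absorbed}, \eqref{Fbound}, Lemma \ref{l:two}, and Lemma \ref{l:max} with $m=q/p_0$,
\[
\iint_{\Om_T}|\nabla u|^qw\,dz\le CH^{b'q}\,w(\Om_T)(1+X),\qquad b'=b'(\ka_1,\ka_2).
\]
By \eqref{fLp}, $H\le C(1+X)^{p/q}$. The result follows with $\vartheta=1+b'p$.
\end{proof}

\section{Proof of Theorem \ref{t:char}}\label{s:nec}

\subsection{Construction of a test solution}

We need a solution whose gradient is nonzero on a cylinder separated from the datum in both variables. This property must survive the removal of a small part of the datum.

\begin{lemma}\label{l:test}
There are a bounded $\ff_0$ supported in $\overline{B_1}\times[-1,0]$, numbers $c,\eta,\varrho\in(0,1)$, and a cylinder
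\[
Q^*=B^*\times I^*=B_\varrho(x^*)\times(t^*-\varrho,t^*+\varrho),\qquad|x^*|>1+2\varrho,\quad t^*>2\varrho,
\]
all depending only on $n$ and $p$, with the following property. If $E\subset B_1$ and $|E|\ge(1-\eta)|B_1|$, then the solution of \eqref{model} on $\RR^n$ with datum $\chi_E(x)\ff_0(x,t)$ satisfies $|\nabla u|\ge c$ on $Q^*$.
\end{lemma}

\begin{proof}
Let $\psi$ be a radial Lipschitz function supported in $\overline{B_1}$, with $\int\psi=0$ and $\psi=1-|x|$ for $\frac12\le|x|\le1$. The field
\[
\Psi(x):=\frac{x}{|x|^n}\int_0^{|x|}\psi(r)r^{n-1}\,dr
\]
is bounded, is supported in $\overline{B_1}$, and has divergence $\psi$. Define $\ff_0$ by
\[
|\ff_0|^{p-2}\ff_0:=\big(\Psi-(1+t)^{p-1}|\nabla\psi|^{p-2}\nabla\psi\big)\chi_{(-1,0)}(t).
\]
The corresponding solution $u_0$ equals $(1+t)\psi$ for $-1\le t\le0$. It is continuous on $\RR^{n+1}$, and $\nabla u_0$ is continuous for $t>0$.

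We claim that $\nabla u_0(x^*,t^*)\neq0$ at some point with $|x^*|>1$ and $t^*>0$. Otherwise, since $u_0(t)\in L^2$, both $u_0$ and $\nabla u_0$ vanish on $\{|x|\ge1,\ t>0\}$. On the annulus $\frac12<|x|<1$, the function
\[
\varphi(x):=c'\int_{|x|}^1r^{-\frac{n-1}{p-1}}\,dr
\]
is $p$-harmonic, and $c'(1-|x|)\le\varphi\le\psi/2$ for small $c'>0$. By continuity, $u_0\ge\varphi$ on $\{|x|=\frac12\}$ during a short interval $[0,t_1]$. The comparison principle gives $u_0\ge c'(1-|x|)$ in the annulus for $0<t<t_1$. This contradicts $u_0=|\nabla u_0|=0$ on $|x|=1$, and the claim follows.

Choose $\varrho$ and $c$ so small that the stated separation holds and $|\nabla u_0|\ge2c$ on $\overline{Q^*}$. Let $|B_1\setminus E_k|\to0$, and let $u_k$ be the solution with datum $\chi_{E_k}\ff_0$. By Lemma \ref{l:stab}, $\nabla u_k\to\nabla u_0$ in $L^p(Q^*)$. These gradients are bounded and equicontinuous on $\overline{Q^*}$, by \eqref{energy} and interior regularity for $t>0$. So they converge uniformly there. This proves that a suitable $\eta$ exists.
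\end{proof}

\subsection{Necessity}
Let $p\neq2$ and $q>\max\{1,p-1\}$, and let the weight $w$ be $q$-admissible with constant $C_0$. We prove \eqref{necessary}.

\emph{Step 1: slices are admissible.} Because $p\neq2$, every pair $\rho,s>0$ satisfies $s=\la^{2-p}\rho^2$ for some $\la>0$. By \eqref{scaling} and rotation invariance, all the weights
\begin{equation}\label{orbit}
w(x_0+\rho\mathcal Ox,\,t_0+st),\qquad\rho,s>0,\quad\mathcal O\in O(n),\quad(x_0,t_0)\in\RR^{n+1},
\end{equation}
are $q$-admissible with constant $C_0$. This property passes to limits in $L^1_{loc}$: the right side of \eqref{adm} converges, and Fatou's lemma applies to the left side.

Apply Lebesgue's differentiation theorem to the maps $t\mapsto w(\cdot,t)\in L^1(B_j)$, $j\in\mathbb N$. For almost every $t_0$, we get $w(x,t_0+st)\to w(x,t_0)$ in $L^1_{loc}(\RR^{n+1})$ as $s\to0$. Similarly, for almost every $x_0$, we get $w(x_0+\rho x,t)\to w(x_0,t)$ as $\rho\to0$. So almost all the slices $w(\cdot,t_0)$ and $w(x_0,\cdot)$, regarded as weights on $\RR^{n+1}$, are $q$-admissible with constant $C_0$.

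\emph{Step 2: weights depending on time.} Let $v=v(t)$ be such a slice, and put $m:=q/(p-1)>1$. Fix $\Phi\in C_c^\infty(\RR^n;\RR^n)$ with $\varphi:=\dv\Phi\not\equiv0$. Since $p\neq2$, there is $\mu>0$ with
\[
4\mu^p\|\nabla\varphi\|_p^p=\tfrac14\mu^2\|\varphi\|_2^2.
\]
Let $g\ge0$ be bounded and supported in $[-1,0]$, with $\int g=1$. Let $u$ be the solution with $|\ff|^{p-2}\ff=\mu g(t)\Phi(x)$, and put $y:=u-\mu\varphi\int_{-1}^tg$. Then $y_t=\dv(|\nabla u|^{p-2}\nabla u)$ and $y(-1)=0$. By Young's inequality,
\[
\frac12\frac d{dt}\|y\|_2^2\le\int_{\RR^n}\big(-|\nabla u|^p+\mu|\nabla u|^{p-1}|\nabla\varphi|\big)\,dx\le\mu^p\|\nabla\varphi\|_p^p.
\]
Thus $\|u(t)-\mu\varphi\|_2\le\frac\mu2\|\varphi\|_2$ for $0<t<1$. For almost every such $t$,
\[
\frac\mu2\|\varphi\|_2^2\le\int u(t)\varphi\,dx=-\int\nabla u(t)\cdot\Phi\,dx\le\|\nabla u(t)\|_q\|\Phi\|_{q'}.
\]
Now \eqref{adm} gives $\int_0^1v\le C\int_{-1}^0g^mv$, with $C$ independent of $g$. Take $g$ proportional to $(v+\epsilon)^{-1/(m-1)}$ on $(-1,0)$ and let $\epsilon\to0$. We obtain
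\[
\int_0^1v\,dt\,\left(\int_{-1}^0v^{-\frac1{m-1}}\,dt\right)^{m-1}\le C.
\]
By \eqref{orbit}, the same bound holds for all translates and dilates of $v$. Hence $[v]_{A_m^-}\le C$.

\emph{Step 3: weights depending on space.} Let $v=v(x)$ be an admissible slice, and put $a:=|x^*|>1$. Lemma \ref{l:test}, \eqref{adm} and \eqref{orbit} give
\begin{equation}\label{space}
v(B_{\varrho\rho}(y))\le Cv(E)\qquad\text{if }|y-x_0|=a\rho,\quad E\subset B_\rho(x_0),\quad|E|\ge(1-\eta)|B_\rho|.
\end{equation}
If $\rho\le|y-x_0|\le a\rho$, we apply this with the radius $|y-x_0|/a\in[\rho/a,\rho]$ and get $v(B_{\varrho\rho/a}(y))\le Cv(B_\rho(x_0))$. Boundedly many such balls cover the annulus, so $v(B_{a\rho}(x_0))\le Cv(B_\rho(x_0))$. Thus $v$ is doubling, and \eqref{space} becomes
\[
v(B)\le Cv(E)\qquad\text{for every ball }B\text{ and every }E\subset B\text{ with }|E|\ge(1-\eta)|B|.
\]
By doubling, the same holds for cubes with a smaller $\eta$. This is one of the equivalent forms of the $A_\infty$ condition \cite{CF}. It gives $[v]_{A_r(\RR^n)}\le C$, with $r$ and $C$ depending only on $n,p,q,C_0$. This proves \eqref{necessary}.

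\subsection{Conclusion}
By \eqref{necessary}, (a) implies (c). Theorem \ref{t:one} with $\Om=\RR^n$ and $T\to\infty$ shows that every $w\in\bA^-_{q/p}$, $q\ge p$, is $q$-admissible. The classes $\bA_r^-$ increase with $r$, so (c) implies (b). Clearly (b) implies (a). This proves Theorem \ref{t:char}. \qed

\begin{proof}[Proof of Corollary \ref{c:strong}]
The strong classes are invariant under time reversal and are contained in $\bA_\infty^-$. Conversely, let $w(x,t)$ and $w(x,-t)$ both lie in $\bA_r^-$. By Lemma \ref{l:max}, $M_x$ and both one-sided maximal operators in time are bounded on $L^{r+1}(w)$. Hence so is the maximal operator over all cylinders. Testing it on $w^{-1/r}\chi_Q$, after truncation, gives the strong $A_{r+1}$ condition.
\end{proof}

\section{Proof of Theorem \ref{t:two}(ii)}\label{s:sharp}

We may assume that $0\in\Om$. Let $2B^*$ and $2I^*$ be the concentric doubles of $B^*$ and $I^*$. Translate the configuration of Lemma \ref{l:test} so that, for some $A>1$, both $\spt\ff_0$ and $2B^*\times2I^*$ lie in
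\[
P:=\{1<|x|<A\}\times(1,A).
\]
Let $u_0$ be the solution on $\RR^n$ with datum $\ff_0$, so that $|\nabla u_0|\ge c$ on $Q^*$.

For $\ka>0$ and $k\ge k_0$, put $\rho_k:=2^{-k^2}$ and $s_k:=\rho_k^\ka$. Let $P_k$, $S_k$ and $Q_k^*=B_k^*\times I_k^*$ be the images of $P$, $\spt\ff_0$ and $Q^*$ under $(x,t)\mapsto(\rho_kx,s_kt)$. Let $(x_k,t_k)$ be the center of $Q_k^*$, and let $S:=\bigcup_kS_k$. Take $k_0\ge1$ so large that the sets $P_k$ lie in $\Om_T$, have disjoint projections in $x$, and have disjoint projections in $t$. Then
\begin{equation}\label{separation}
(x,t)\in S\quad\Longrightarrow\quad x\notin2B_k^*\ \text{ and }\ t\notin2I_k^*\qquad\text{for all }k.
\end{equation}

\subsection{Construction of the weight}

\begin{lemma}\label{l:spike}
If $\ka\notin[\ka_1,\ka_2]$, there are $\eta>0$ and a weight $v$, belonging to $A_1(\ka')$ for all $\ka'\in[\ka_1,\ka_2]$, such that $v\le1$ on $S$ and $v\ge2^{-k}\rho_k^{-\eta}$ on $Q_k^*$.
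\end{lemma}

\begin{proof}
Put $L_k:=\rho_k^{-\eta}$. It suffices to find weights $v_k\ge1$, with uniformly bounded $A_1(\ka')$ constants, such that $v_k=L_k$ on $Q_k^*$ and $v_k=1$ on $S$. Indeed, $v:=\sum_k2^{-k}v_k$ is then locally integrable and has the required properties.

In both cases below, $v_k=\min\{\ell_k,m_k\}$, where $\ell_k$ and $m_k$ depend on different variables. The truncations of $m_k$ by constants are $A_1$ weights in their variable, with uniformly bounded constants. So the $A_1$ inequality for $v_k$ holds on a cylinder if $\ell_k$ is comparable to a constant there. Since $1\le v_k\le m_k$, it also holds if the average of $m_k$ is bounded there. We check that one of these alternatives occurs on each $Q_{\rho,\rho^{\ka'}}$.

\emph{Case $\ka>\ka_2$.} Choose $\eta>0$ with $(1+\eta)\ka_2\le\ka-2\eta$. Let $\ell_k=\ell_k(x)$ take values in $[1,L_k]$, equal $L_k$ on $B_k^*$ and $1$ outside $2B_k^*$, and have Lipschitz constant at most $CL_k/\rho_k$. Let
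\[
m_k(t):=\max\{1,L_k(s_k/|t-t_k|)^{1/2}\}.
\]
Then $m_k\ge L_k$ on $I_k^*$ and $\int(m_k-1)\,dt\le4L_k^2s_k$. If $\rho\le\rho_k/L_k$, the function $\ell_k\ge1$ oscillates by at most $C$ on the cylinder, so it is comparable to a constant. Otherwise
\[
\rho^{\ka'}\ge\rho_k^{(1+\eta)\ka_2}\ge L_k^2s_k,
\]
and the average of $m_k$ is at most $3$.

\emph{Case $\ka<\ka_1$.} Choose $\eta>0$ with $(1-2\eta)\ka_1\ge\ka+\eta$. Let $\ell_k=\ell_k(t)$ take values in $[1,L_k]$, equal $L_k$ on $I_k^*$ and $1$ outside $2I_k^*$, and have Lipschitz constant at most $CL_k/s_k$. Let
\[
m_k(x):=\max\{1,L_k(\rho_k/|x-x_k|)^{1/2}\}.
\]
Then $m_k\ge L_k$ on $B_k^*$ and $\int(m_k-1)\,dx\le C(L_k^2\rho_k)^n$. If $\rho\ge L_k^2\rho_k$, the average of $m_k$ is bounded. Otherwise
\[
\rho^{\ka'}\le\rho_k^{(1-2\eta)\ka_1}\le s_k/L_k,
\]
and $\ell_k$ is comparable to a constant on the cylinder.

In both cases $v_k=L_k$ on $Q_k^*$, and $v_k=1$ on $S$ by \eqref{separation}.
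\end{proof}

The sets $S_k$ and $Q_k^*$ occupy fixed proportions of $Q_{A\rho_k,As_k}(0)$, and $2^{-k}\rho_k^{-\eta}\to\infty$. So $v$ is not a strong $A_r$ weight for any $r$.

\subsection{Construction of the solution}
Since $\{2,\ka_p\}\not\subset[\ka_1,\ka_2]$, formula \eqref{kp} provides $a\in(0,\frac{n+2}2)$ such that
\[
\ka:=2+a(p-2)\notin[\ka_1,\ka_2].
\]
Note that $\ka>0$. We use this $\ka$ from now on and put $\la_k:=\rho_k^{-a}$. Then $s_k=\la_k^{2-p}\rho_k^2$ and $\la_k^p\rho_k^ns_k=\rho_k^{n+2-2a}$. As $n+2-2a>0$, the datum
\[
\ff(x,t):=\sum_{k\ge k_0}\la_k\,\ff_0(x/\rho_k,t/s_k)
\]
belongs to $L^p(\Om_T)$. Let $u$ be the corresponding solution on $\Om$.

The function $u_k(x,t):=u(\rho_kx,s_kt)/(\la_k\rho_k)$ solves \eqref{model} on $\rho_k^{-1}\Om$. In its datum, the terms with index $j<k$ vanish for $t<A$, and the term with index $k$ is $\ff_0$. The $p$-th power of the $L^p$ norm of the remaining terms is
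\[
\|\ff_0\|_p^p\sum_{j>k}(\rho_j/\rho_k)^{n+2-2a},
\]
which tends to zero. Lemma \ref{l:stab}, applied to the data cut off at $t=A$, gives $\nabla u_k\to\nabla u_0$ in $L^p(Q^*)$. Since $q\ge p$, for all large $k$ we get
\begin{equation}\label{lower}
\iint_{Q_k^*}|\nabla u|^q\,dz\ge c\,\la_k^q\rho_k^{n+\ka}.
\end{equation}

\subsection{Conclusion}
Put $r:=q/p$. For $-1<\alpha<r-1$, the product weight $(|x|^n|t|)^\alpha$ is a strong $A_r$ weight, and it is comparable to $\rho_k^{(n+\ka)\alpha}$ on $P_k$. Since $0<ap<n+\ka$,
\[
\alpha_0:=\frac{aq}{n+\ka}-1\in(-1,r-1).
\]
Take $v$ and $\eta$ from Lemma \ref{l:spike}, and define
\[
w:=(|x|^n|t|)^\alpha v^\sigma,\qquad\alpha:=\alpha_0+\frac{\sigma\eta}{2(n+\ka)},
\]
where $\sigma\in(0,1)$ is so small that $\alpha/(1-\sigma)\in(-1,r-1)$. Then $w$ is a weighted geometric mean of $(|x|^n|t|)^{\alpha/(1-\sigma)}$ and $v$. By H\"older's inequality, $w\in A_r(\ka')$ for every $\ka'\in[\ka_1,\ka_2]$.

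Our choice of $\alpha$ gives $\la_k^q\rho_k^{(n+\ka)(1+\alpha)}=\rho_k^{\sigma\eta/2}$. Since $v\le1$ on $S$,
\[
\iint_{\Om_T}|\ff|^qw\,dz\le C\sum_k\rho_k^{\sigma\eta/2}<\infty.
\]
On the other hand, \eqref{lower} and the lower bound for $v$ on $Q_k^*$ give
\[
\iint_{Q_k^*}|\nabla u|^qw\,dz\ge c\,2^{-k\sigma}\rho_k^{-\sigma\eta/2}=c\,2^{\sigma(\eta k^2/2-k)}\longrightarrow\infty.
\]
Hence $\nabla u\notin L^q_w(\Om_T)$, and the proof is complete. \qed

\begin{thebibliography}{99}
\bibitem{AM} E. Acerbi and G. Mingione, Gradient estimates for a class of parabolic systems, Duke Math. J. 136 (2007), 285--320.
\bibitem{AB} K. Adimurthi and S.-S. Byun, Gradient weighted estimates at the natural exponent for quasilinear parabolic equations, Adv. Math. 348 (2019), 456--511. Numbering refers to arXiv:1804.04356.
\bibitem{AB2} K. Adimurthi and S.-S. Byun, Boundary higher integrability for very weak solutions of quasilinear parabolic equations, J. Math. Pures Appl. 121 (2019), 244--285.
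\bibitem{BD} T. A. Bui and X. T. Duong, Global Lorentz estimates for nonlinear parabolic equations on nonsmooth domains, Calc. Var. Partial Differential Equations 56 (2017), Paper 47.
\bibitem{BOR} S.-S. Byun, J. Ok and S. Ryu, Global gradient estimates for general nonlinear parabolic equations in nonsmooth domains, J. Differential Equations 254 (2013), 4290--4326.
\bibitem{BPR} S.-S. Byun, D. K. Palagachev and S. Ryu, Weighted $W^{1,p}$ estimates for solutions of non-linear parabolic equations over non-smooth domains, Bull. Lond. Math. Soc. 45 (2013), 765--778.
\bibitem{BR} S.-S. Byun and S. Ryu, Weighted Orlicz estimates for general nonlinear parabolic equations over nonsmooth domains, J. Funct. Anal. 272 (2017), 4103--4121.
\bibitem{Cal} A. P. Calder\'on, Inequalities for the maximal function relative to a metric, Studia Math. 57 (1976), 297--306.
\bibitem{CF} R. R. Coifman and C. Fefferman, Weighted norm inequalities for maximal functions and singular integrals, Studia Math. 51 (1974), 241--250.
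\bibitem{CT} M. Colombo and R. Tione, Non-classical solutions of the $p$-Laplace equation, arXiv preprint (2022).
\bibitem{DiB} E. DiBenedetto, Degenerate Parabolic Equations, Springer, New York, 1993.
\bibitem{HMW} R. Hunt, B. Muckenhoupt and R. Wheeden, Weighted norm inequalities for the conjugate function and Hilbert transform, Trans. Amer. Math. Soc. 176 (1973), 227--251.
\bibitem{KL1} J. Kinnunen and J. L. Lewis, Higher integrability for parabolic systems of $p$-Laplacian type, Duke Math. J. 102 (2000), 253--271.
\bibitem{KL2} J. Kinnunen and J. L. Lewis, Very weak solutions of parabolic systems of $p$-Laplacian type, Ark. Mat. 40 (2002), 105--132.
\bibitem{KS} J. Kinnunen and O. Saari, Parabolic weighted norm inequalities and partial differential equations, Anal. PDE 9 (2016), 1711--1736.
\bibitem{Lions} J.-L. Lions, Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires, Dunod, Paris, 1969.
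\bibitem{MOT} F. J. Mart\'in-Reyes, P. Ortega Salvador and A. de la Torre, Weighted inequalities for one-sided maximal functions, Trans. Amer. Math. Soc. 319 (1990), 517--534.
\bibitem{Saw} E. Sawyer, Weighted inequalities for the one-sided Hardy--Littlewood maximal functions, Trans. Amer. Math. Soc. 297 (1986), 53--61.
\bibitem{Sch} A. Schikorra, Failure of $L^r$-Calder\'on--Zygmund estimates for the $p$-Laplace equation for small $r$, arXiv preprint (2024).
\end{thebibliography}

\end{document}
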